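# Gibbs dynamics for the radial NLS on the disc up to the sharp exponential growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial nonlinear Schrödinger equation on the unit disc with Gibbs initial data. Invariant flows were previously known only for nonlinearities of polynomial growth. We construct a local flow preserving the Gibbs measure for every gauge-invariant Hamiltonian nonlinearity whose local Lipschitz constant is $O(e^{\gamma|u|})$ with $\gamma<2\sqrt\pi$. Solutions are unique in a deterministic class, and the flow is global in the defocusing case. The constant is sharp, including the endpoint: for $\gamma\ge2\sqrt\pi$, no measure-preserving flow can have $e^{\gamma|u|}\in L^\infty_tL^p_x$ for any $p>1$.

## 1. Introduction

### 1.1 Setting

Let $\Theta\subset\mathbb R^2$ be the unit disc and $r=|x|$. Let $\mathcal H$ be the space of radial functions in $L^2(\Theta,dx)$, with norm $\|\cdot\|$. Let $e_n$ be the normalized radial Dirichlet eigenfunctions, with $-\Delta e_n=\lambda_ne_n$. We write $P_N$ for the projection onto the span of $e_1,\dots,e_N$, and $P_\infty=\mathrm{Id}$. Sobolev spaces $H^\sigma$ on $\Theta$ are defined spectrally.

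Consider
$$i\partial_tu+\Delta u+F(u)=0,\qquad u(0)=u_0\in\mathcal H,\tag{NLS}$$
where $F=\partial_{\bar z}V$ and $V\in C^1(\mathbb C;\mathbb R)$ depends only on $|z|$. Our only further assumption is
$$|F(z)-F(w)|\le\big(\Lambda(|z|)+\Lambda(|w|)\big)|z-w|,\qquad 1\le\Lambda(s)\le C_0e^{\gamma s},\tag{$H_\gamma$}$$
with $\gamma>0$ and $\Lambda$ continuous. It implies
$$|F(z)|+|V(z)|\lesssim e^{\gamma|z|},\qquad |V(z)-V(w)|\lesssim (e^{\gamma|z|}+e^{\gamma|w|})|z-w|.\tag{1.1}$$
The model case is $V=\pm\cosh(\gamma|z|)$, for which necessarily $\Lambda(s)\asymp e^{\gamma s}$. Every power $F=\pm|z|^\alpha z$ with real $\alpha>0$ satisfies $(H_\gamma)$ for all $\gamma>0$.

Let $\mu$ be the law of $\sum_n\lambda_n^{-1/2}g_ne_n$, where the $g_n$ are independent standard complex Gaussians with $\mathbb E|g_n|^2=1$. Put
$$\mathcal V(v)=\int_\Theta V(v)\,dx,\qquad d\nu=e^{\mathcal V}d\mu .$$
This is the Gibbs measure of the Hamiltonian $\|\nabla v\|^2-\mathcal V(v)$. By (2.3) below, $s\mapsto v(e^{-s})$ is a multiple of complex Brownian motion under $\mu$. Hence $v=o(\log(1/r))$ at the origin. For every $\gamma$, the measure $\nu$ is therefore $\sigma$-finite and equivalent to $\mu$.

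### 1.2 Known results

- Tzvetkov [1] constructed a global flow preserving $\mathbf 1_{\|v\|\le R}\,\nu$ for smooth subcubic nonlinearities of either sign. In [2] he treated defocusing subquintic ones.
- Bourgain and Bulut [3] proved almost sure convergence of the Galerkin approximations for $F=-|u|^{2k}u$, and for the focusing cubic equation with small mass. They remark that integrality of $k$ is inessential for this. The flow property for higher powers was left open.
- Forlano and Wang [4] constructed strong solutions with the flow property for $F=\pm|u|^{2k}u$, $k\in\mathbb N$, using random averaging operators. In the defocusing case their solutions are global and preserve the Gibbs measure. To my knowledge, this is the best previous result on the disc.
- The optimal mass cutoff for the focusing cubic measure was found by Oh, Sosoe and Tolomeo [5], with the endpoint due to Xian [6].

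In other settings, Robert [7] treated an exponential nonlinearity on compact manifolds when the order of dispersion exceeds the dimension. Luo [8] treated non-algebraic powers on tori locally in time. For the three-dimensional ball, see [9].

### 1.3 New results

For a compact interval $I$, a radial weight $W\ge0$ on $I\times\Theta$, and $0<\delta\le1$, set
$$[W]_{\delta,I}=\sup_{J\subset I}\ \sup_{\psi\in\mathcal H,\ \|\psi\|=1}|J|^{-\delta}\int_J\int_\Theta W\,|e^{it\Delta}\psi|^2\,dx\,dt ,$$
where $J$ ranges over intervals.

**Definition.** A function $u\in C(I;\mathcal H)$ is an *admissible solution* if it satisfies the Duhamel formula for (NLS) and, for some $\delta\in(0,1]$,
$$\mathcal N_\delta(u):=\sup_{t\in I}\int_\Theta|V(u(t))|\,dx+\|F(u)\|_{L^2(I\times\Theta)}+[\Lambda(|u|)]_{\delta,I}<\infty .$$

The definition involves neither randomness nor an approximation scheme. By Lemma 3.1, every solution with $e^{\gamma|u|}\lesssim|x|^{-\beta}$ for some $\beta<1$ is admissible. This includes all solutions bounded in $H^1_0$. For $F=\pm|u|^\alpha u$ and $\Lambda(s)=C(1+s)^\alpha$, it suffices that $|u|\lesssim|x|^{-\beta}$ with $\beta<1/(\alpha+1)$.

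Admissible solutions are unique (Proposition 3.3). Let $\mathcal D_t$ be the set of data having an admissible solution between times $0$ and $t$. Put $\Phi_tu_0=u(t)$ and $\Sigma=\bigcap_t\mathcal D_t$. These sets and maps are Borel, and $(\Phi_t)$ is a group of bijections of $\Sigma$.

**Theorem 1 (local flow, either sign).** *Assume $(H_\gamma)$ with $\gamma<2\sqrt\pi$. For $\mu$-almost every $u_0$ there is a unique maximal admissible solution, defined on an open interval $(T_-,T_+)\ni0$, and it satisfies (i) and (ii).*

*(i) On every compact interval $I\subset(T_-,T_+)$ of positive length, $u\in C(I;H^\sigma)$ for all $\sigma<1/2$. A bound*
$$|u(t,x)|\le b\log(1/|x|)+C\quad\text{a.e. on }I\times\Theta\tag{1.2}$$
*holds for every $b>1/\sqrt\pi$ and for no $b<1/\sqrt\pi$. In particular, $e^{\gamma|u|}\in L^\infty(I;L^p)$ for $1\le p<2\sqrt\pi/\gamma$.*

*(ii) If $T_\pm$ is finite, then $\mathcal V(u(t))$ is unbounded as $t\to T_\pm$.*

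*Moreover, for every $t\in\mathbb R$:*

*(iii) $\nu(\Phi_tA)=\nu(A)$ for every Borel set $A\subset\mathcal D_t$.*

*(iv) Let $u^N$ solve $i\partial_tu^N+\Delta u^N+P_NF(u^N)=0$ with $u^N(0)=P_Nu_0$. If $\sigma<\min(\frac12,1-\frac{\gamma^2}{4\pi})$, then $N^\sigma\sup_s\|u^N(s)-u(s)\|\to0$ in $\mu$-measure on $\mathcal D_t$. The supremum is over $s$ between $0$ and $t$.*

Below, $q'$ is the exponent conjugate to $q$, and $Q_*$ is the ground state of $\Delta Q_*-Q_*+Q_*^3=0$ on $\mathbb R^2$.

**Theorem 2 (global flow).** *Assume $(H_\gamma)$. Let $0<R\le\infty$ and $\rho=\mathbf 1_{\|v\|\le R}\,\nu$. Suppose that $d\rho/d\mu\in L^q(\mu)$ for some $q\in(1,\infty]$ with $q'\gamma^2<4\pi$. Then $\Sigma$ has full $\rho$-measure, and $\rho$ is invariant under the group $(\Phi_t)_{t\in\mathbb R}$. In particular, this conclusion holds in the following cases.*

*(a) $V$ is bounded above, $\gamma<2\sqrt\pi$, and $R=\infty$.*

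*(b) $\Lambda$ grows polynomially, $V(z)\le C+\frac a2|z|^4$ with $a>0$, and $aR^2<\|Q_*\|_{L^2}^2$.*

Case (b) covers the nonlinearities of [1], for every $R<\infty$. Case (a) covers the defocusing nonlinearities of [2, 3, 4], all defocusing real powers, and exponential nonlinearities.

**Theorem 3 (sharpness).** *Assume $(H_\gamma)$ with $\gamma\ge2\sqrt\pi$. Let $T>0$ and $\mu(A)>0$. There is no measurable map $A\ni u_0\mapsto u\in C([0,T];\mathcal H)$ with the following three properties.*

1. *Each $u$ is a weak solution of (NLS).*
2. *For each $u$, $e^{\gamma|u|}\in L^\infty([0,T];L^p)$ for some $p>1$.*
3. *$\nu\{u_0\in A:u(t)\in E\}\le\nu(E)$ for all $t\in[0,T]$ and all Borel sets $E$.*

*If $\Lambda(s)\asymp e^{\gamma s}$, the same is true with property 2 replaced by admissibility.*

Here "weak" means that the equation holds when tested against each $e_n$.

Thus, for $V=-\cosh(\gamma|z|)$, a Gibbs-preserving flow of admissible solutions exists **if and only if** $\gamma<2\sqrt\pi$. Property 2 says that the linearized potential is scaling-subcritical, since $L^\infty_tL^1_x$ is the critical space. Theorem 3 does not exclude more singular solutions. Also, for integer powers, [4] gives a structural decomposition of the solution and almost sure Galerkin convergence, which we do not recover.

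### 1.4 Method

Radial waves spend little time near the origin. As a result, a potential need only be integrable with respect to $dr$, with slightly more than $L^2$ regularity in time. For Gibbs data, $\|e^{\gamma|u(\cdot,r)|}\|_{L^2_t}$ is at most about $r^{-\gamma^2/4\pi}$, which is integrable when $\gamma<2\sqrt\pi$.

Conversely, invariance forces peaks of height $\pi^{-1/2}\log(1/r)$ at exceptional times. These make $e^{\gamma|u|}$ reach the critical size $r^{-2}$ at the same value of $\gamma$.

Several ideas come from earlier work:

- The quantity $[W]_{\delta,I}$ is a form of Kato smoothness [10].
- Lemma 3.2 uses the ideas behind the Christ–Kiselev lemma [11] and the $V^2$ spaces of Koch and Tataru [12].
- Divisor bounds are used on the disc in [1].
- Deriving a priori bounds from Galerkin invariance follows [3].
- Comparison with branching random walks is standard for log-correlated fields; see [13].

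## 2. Preliminaries

We have $e_n(r)=J_0(z_nr)/(\sqrt\pi\,|J_1(z_n)|)$ and $\lambda_n=z_n^2$, where $z_n$ is the $n$th positive zero of $J_0$. The classical Bessel asymptotics ([14]; see also [1, §2]) give
$$\lambda_n=\pi^2(n-\tfrac14)^2+O(1),\qquad \frac{e_n(0)^2}{\lambda_n}=\frac1{2\pi n}+O(n^{-2}),\tag{2.1}$$
$$|e_n(r)|+n^{-1}|e_n'(r)|\lesssim\min(n,1/r)^{1/2}.\tag{2.2}$$
The radial Green function is
$$\sum_n\frac{e_n(r)e_n(r')}{\lambda_n}=\frac1{2\pi}\log\frac1{\max(r,r')}.\tag{2.3}$$

Constants may depend on the compact time interval $I$. We use the following standard facts.

- For $0<\varepsilon<1/2$, multiplication by $\mathbf 1_J$ maps $H^\varepsilon(I)$ boundedly into $H^\varepsilon(\mathbb R)$, uniformly over intervals $J\subset I$ [15].
- *Slepian's inequality* [16]. If centered Gaussian vectors $X,Y$ have equal variances and $\mathbb EX_aX_{a'}\le\mathbb EY_aY_{a'}$ for all $a,a'$, then $\mathbb P(\max X\le y)\le\mathbb P(\max Y\le y)$.
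- *Borell's inequality* [16], applied to $\mu$. If $\mu(A)>0$ and $\eta>0$, the complement of $A+\{h\in H_0^1:\|\nabla h\|\le s\}$ has measure at most $C_{A,\eta}e^{-(1-\eta)s^2}$.

## 3. Deterministic theory

**Lemma 3.1.** *For $0<\varepsilon<1/2$,*
$$[W]_{\varepsilon/2,I}\lesssim\int_0^1\|W(\cdot,r)\|_{H^\varepsilon(I)}\,dr .$$

*Proof.* By Fatou's lemma we may take a finite sum $\psi=\sum\psi_ne_n$ with $\|\psi\|=1$. Fix $r$, and put
$$c_n=r^{1/2}e_n(r)\psi_n,\qquad A=W(\cdot,r),\qquad a=\mathbf 1_JA .$$
By (2.2), $\sum|c_n|^2\lesssim1$. Expanding the square and applying Cauchy–Schwarz,
$$r\int_JA\,|e^{it\Delta}\psi(r)|^2dt=\sum_{n,m}c_n\bar c_m\,\hat a(\lambda_n-\lambda_m)\lesssim|\hat a(0)|+\Big(\sum_{n\ne m}|\hat a(\lambda_n-\lambda_m)|^2\Big)^{1/2}.\tag{3.1}$$
The first term is at most $|J|^{1/2}\|A\|_{L^2}$.

By (2.1), $\lambda_n-\lambda_m=\frac{\pi^2}2(n-m)(2n+2m-1)+O(1)$. The divisor bound shows that $O(\langle k\rangle^\varepsilon)$ pairs $n\ne m$ have $\lambda_n-\lambda_m\in[k,k+1]$. Also,
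$$\sup_{[k,k+1]}|\hat a|^2\lesssim\int_k^{k+1}\big(|\hat a|^2+|\hat a'|^2\big).$$
So the second term in (3.1) is $\lesssim\|a\|_{H^{\varepsilon/2}}+\|ta\|_{H^{\varepsilon/2}}\lesssim\|a\|_{H^{\varepsilon/2}}$.

We have $\|a\|_{H^\varepsilon}\lesssim\|A\|_{H^\varepsilon(I)}$. The Hölder and Sobolev inequalities give $\|a\|_{L^2}\lesssim|J|^\varepsilon\|A\|_{H^\varepsilon(I)}$. By interpolation, (3.1) is $\lesssim|J|^{\varepsilon/2}\|A\|_{H^\varepsilon(I)}$. Now integrate in $r$. ∎

**Lemma 3.2.** *Let $1\le N\le\infty$. Let $w\in C(I;\mathcal H)$ solve $(i\partial_t+\Delta)w=P_Ng+h$, where $g,h\in L^1(I;\mathcal H)$ and*
$$|g|\le W|w|,\qquad\|h(t)\|\le k(t)\|w(t)\|+e(t),\qquad[W]_{\delta,I}+\int_Ik\le K,$$
*with $k,e\ge0$. Then, for every $t_0\in I$,*
$$\sup_I\|w\|\le C(K,\delta,|I|)\Big(\|w(t_0)\|+\int_Ie\Big).$$

*Proof.* Put $y(t)=e^{-it\Delta}w(t)$. For a compact interval $J\subset I$, define
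$$\|y\|_J=\sup_J\|y\|+\sup\Big(\sum_i\|y(t_{i+1})-y(t_i)\|^2\Big)^{1/2},$$
where the second supremum is over partitions of $J$. This is finite because $y$ is absolutely continuous. Let $\kappa=(K|J|^\delta)^{1/2}$.

Cut $J$ into $2^j$ equal intervals. Let $y_j$ be the step function that equals, on each of them, the value of $y$ at the left endpoint. On each such interval, $y_j-y_{j-1}$ is either zero or the increment of $y$ over the preceding interval. The definition of $[W]_{\delta,I}$ therefore gives
$$\|W^{1/2}e^{it\Delta}(y_j-y_{j-1})\|_{L^2(J\times\Theta)}\le2^{-j\delta/2}\kappa\|y\|_J\qquad(j\ge1).$$
The same bound with $j=0$ holds for the constant function $y_0$. Since $y_j\to y$ uniformly, summation and Fatou's lemma give
$$\|W^{1/2}w\|_{L^2(J\times\Theta)}\le C_\delta\kappa\|y\|_J .\tag{3.2}$$

For any interval $J'\subset J$, duality and Cauchy–Schwarz give
$$\Big\|\int_{J'}e^{-it\Delta}P_Ng\,dt\Big\|\le\kappa\|W^{1/2}w\|_{L^2(J'\times\Theta)} .$$
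Take the square sum over a partition and use (3.2). For any $t_1\in J$, we obtain
$$\|y\|_J\le\|y(t_1)\|+2\Big(C_\delta\kappa^2+\int_Jk\Big)\|y\|_J+2\int_Je .$$
Split $I$ into intervals on which $C_\delta\kappa^2+\int_Jk\le1/4$. Their number is bounded in terms of $K,\delta,|I|$. Iterating over them proves the lemma. ∎

**Proposition 3.3.** *Two admissible solutions on $I$ that agree at one time agree on $I$. The sets $\mathcal D_t$ and $\Sigma$ and the maps $\Phi_t$ are Borel. The family $(\Phi_t)$ is a group of bijections of $\Sigma$ that preserve the $L^2$ norm.*

*Proof.* Apply Lemma 3.2 to $w=u-v$ with $W=\Lambda(|u|)+\Lambda(|v|)$. This gives
$$\sup_I\|u-v\|\le C\|u(t_0)-v(t_0)\|,\tag{3.3}$$
where $C$ depends only on $I$, $\delta$ and a bound for $\mathcal N_\delta(u)+\mathcal N_\delta(v)$. Uniqueness follows.

Admissibility is preserved by restriction, time translation and concatenation, which gives the group property. Mass is conserved because $F(u)\in L^1(I;\mathcal H)$ and $\bar zF(z)$ is real.

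Fix $I\ni0$. Let $S_m$ be the set of data having a solution on $I$ with $\mathcal N_{1/m}\le m$. By (3.3), the solution map is Lipschitz on $S_m$.

We claim that $S_m$ is closed. If data in $S_m$ converge, their solutions $u_k$ converge to some $u$ in $C(I;\mathcal H)$, and almost everywhere along a subsequence. Fatou's lemma gives $\mathcal N_{1/m}(u)\le m$. Moreover $F(u_k)\rightharpoonup F(u)$ in $L^2$, so $u$ is a solution.

The data with an admissible solution on $I$ form the set $\bigcup_mS_m$. This proves the Borel assertions. ∎

## 4. Processes dominated by $\mu$

A *process* is a measurable map $u$ from a finite measure space $(\Omega,\mathbb P)$ to $C(I;\mathcal H)$. For $1<q\le\infty$, we call it *$(q,D)$-dominated* if, for every $t$, the law of $u(t)$ has a density with respect to $\mu$ of $L^q(\mu)$ norm at most $D$. Restricting $\mathbb P$ to an event preserves this property.

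A family of random variables $G$ is *tight* if $\mathbb P(G>y)\to0$ uniformly over the family as $y\to\infty$.

Let $u$ be $(q,D)$-dominated. If $\ell$ is a complex linear functional with $\int|\ell|^2d\mu\le s^2$, then Hölder's inequality gives
$$\mathbb P(|\ell(u(t))|>y)\le De^{-y^2/(q's^2)},\qquad\|\ell(u(t))\|_{L^p(\mathbb P)}\lesssim s\sqrt p\quad(p\ge2).\tag{4.1}$$
By (2.3), we may take $s^2=\frac1{2\pi}\log\frac1r$ for $\ell(v)=P_Nv(r)$. Use the inequality
$$\beta y\le(1-\eta)\frac{y^2}{q's^2}+\frac{\beta^2q's^2}{4(1-\eta)}$$
with $\eta$ small. Uniformly in $N$ and $t$, it gives
$$\mathbb E\,e^{\beta|P_Nu(t,r)|}\lesssim r^{-\theta}\qquad\text{for every }\theta>\frac{q'\beta^2}{8\pi}.\tag{4.2}$$
In particular, using Fatou's lemma when $N=\infty$,
$$\mathbb E\,\|e^{\gamma|P_Nu(t)|}\|^2\lesssim1\qquad\text{if }q'\gamma^2<4\pi .\tag{4.3}$$

For $j\ge1$, cut $I$ into $4^j$ equal intervals $J$. Let $\mathcal Q_j$ be the resulting family of boxes $J\times\{2^{-j}\le r\le2^{1-j}\}$. Define
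$$G_1(v)=\sup_j\,j^{-3/4}\max_{Q\in\mathcal Q_j}\operatorname*{ess\,osc}_Qv,\qquad G_2(v)=\operatorname*{ess\,sup}_{I\times\Theta}\Big(|v|-b\log\frac1r\Big),$$
$$G_3(v)=\sup_I\|v(t)\|_{H^\sigma},\qquad G_4(v)=[e^{\gamma|v|}]_{\delta,I}.$$
All four are lower semicontinuous on $C(I;\mathcal H)$. To see this, pass to almost everywhere convergent subsequences and use Fatou's lemma.

**Lemma 4.1.** *Consider a family of $(q,D)$-dominated processes solving $i\partial_tu+\Delta u+f=0$, with $\|f\|_{L^2(I\times\Theta)}$ tight. Let $b>\sqrt{q'/\pi}$ and $\sigma<1/2$. Then $G_1,G_2,G_3$ evaluated at $P_Nu$ are tight, uniformly in $1\le N\le\infty$. If $q'\gamma^2<4\pi$, the same holds for $G_4$ with some $\delta=\delta(q,\gamma)>0$.*

*Proof.* By restricting $\mathbb P$, we may assume $\|f\|_{L^2(I\times\Theta)}\le B$ and let constants depend on $B$. By lower semicontinuity, we may assume $N<\infty$. Put $v=P_Nu$.

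*Increments.* Let $h=|t-s|$ and $m=\lceil h^{-1/2}\rceil$. The equation gives
$$v(t)-v(s)=(1-P_m)v(t)-(1-P_m)v(s)+i\int_s^t\big(\Delta P_mv+P_mP_Nf\big)\,dt' .$$
Evaluate this at radius $r$. By (2.2),
$$\sum_{n>m}\frac{e_n(r)^2}{\lambda_n}\lesssim\frac1{mr},\qquad\sum_{n\le m}\lambda_ne_n(r)^2\lesssim\frac{m^3}r,\qquad|P_mP_Nf(t',r)|\lesssim\Big(\frac mr\Big)^{1/2}\|f(t')\| .$$
Hence (4.1) and Minkowski's inequality give
$$\|v(t,r)-v(s,r)\|_{L^p(\mathbb P)}\lesssim\sqrt p\,|t-s|^{1/4}r^{-1/2}.\tag{4.4}$$
From (2.3) and (4.1) we also have
$$\|v(t,r)-v(t,r')\|_{L^p(\mathbb P)}\lesssim\sqrt p\,|\log(r/r')|^{1/2}.$$

*Bound for $G_1$.* Rescale a box $Q\in\mathcal Q_j$ to the unit square. Increments over distance $d$ then have $L^p$ norm $O(\sqrt p\,d^{1/4})$. Chaining along dyadic grids gives, for $p\ge16$,
$$\|\operatorname{osc}_Qv\|_{L^p}\lesssim\sqrt p\sum_{k\ge0}4^{k/p}2^{-k/4}\lesssim\sqrt p .$$
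Take $p=16j$ and sum over the $4^j$ boxes:
$$\mathbb P\Big(\max_{Q\in\mathcal Q_j}\operatorname{osc}_Qv>yj^{3/4}\Big)\le\Big(\frac C{yj^{1/4}}\Big)^{16j}.$$
The sum over $j$ tends to zero as $y\to\infty$.

*Bound for $G_2$.* Fix $b'\in(\sqrt{q'/\pi},b)$. In each $Q\in\mathcal Q_j$, choose a point with $r=2^{-j}$. By (4.1), the measure of the event that $|v|>b'j\log2+y$ at one of these points is at most
$$D\,4^j\,2^{-2\pi b'^2j/q'}e^{-4\pi b'y/q'} .$$
This is summable in $j$ because $\pi b'^2>q'$. The oscillation $G_1j^{3/4}$ is absorbed by $(b-b')j\log2$, up to a constant depending on $G_1$. So $G_2$ is tight.

*Bound for $G_3$.* Let $Z_k(t)=\|(P_{2^{k+1}}-P_{2^k})v(t)\|$. By (4.1) and Minkowski's inequality, $\|Z_k(t)\|_{L^p}\lesssim_p2^{-k/2}$. Duhamel's formula gives $|Z_k(t)-Z_k(s)|\le B|t-s|^{1/2}$. Using a grid of $2^k$ times, we get
$$\|\sup_IZ_k\|_{L^p}\lesssim_p2^{-k/2+k/p}.$$
Choose $p$ with $\sigma+1/p<1/2$ and sum over $k$. The first mode is treated in the same way.

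*Bound for $G_4$.* Let $W=e^{\gamma|v|}$. Choose $\theta>q'\gamma^2/(2\pi)$ and $\eta\in(0,1)$ with $\theta+\eta<2$. We have
$$|W(t,r)-W(s,r)|\lesssim\big(W(t,r)+W(s,r)\big)|v(t,r)-v(s,r)|^\eta .$$
Apply Hölder's inequality with an exponent close to $1$ on the factor $W^2$. Then (4.2) and (4.4) give
$$\mathbb E\,W(t,r)^2\lesssim r^{-\theta},\qquad\mathbb E|W(t,r)-W(s,r)|^2\lesssim r^{-\theta-\eta}|t-s|^{\eta/2}.$$
The Gagliardo formula for the $H^{\eta/8}(I)$ norm now yields
$$\mathbb E\|W(\cdot,r)\|_{H^{\eta/8}(I)}\lesssim r^{-(\theta+\eta)/2}.$$
This is integrable on $(0,1)$, so Lemma 3.1 applies with $\delta=\eta/16$. ∎

## 5. Proof of Theorem 1

Assume $\gamma<2\sqrt\pi$. The failure of (1.2) for $b<1/\sqrt\pi$ is proved in Section 7. All other assertions are proved here.

### Step 1. A modified Galerkin system

For $K\in\mathbb N$, choose a smooth function $\varphi=\varphi_K$ such that $\varphi(y)=y$ on $[-K,K]$, $0\le\varphi'\le1$, and $\varphi'$ has compact support. In Steps 1–3, constants may depend on $K$. Let $v_N$ solve
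$$i\partial_tv_N+\Delta v_N+a_NP_NF(v_N)=0,\qquad a_N(t)=\varphi'(\mathcal V(v_N(t))),\qquad v_N(0)=P_Nu_0 .$$

This is a finite-dimensional Hamiltonian system with the $C^{1,1}_{\rm loc}$ Hamiltonian $\|\nabla v\|^2-\varphi(\mathcal V(v))$. It conserves mass, so it is global. It also preserves Lebesgue measure, since Liouville's theorem extends to such Hamiltonians by mollification. Consequently the map
$$u_0\longmapsto\tilde v_N(t)=v_N(t)+e^{it\Delta}(1-P_N)u_0$$
preserves the measure $\nu_{K,N}=e^{\varphi(\mathcal V(P_N\,\cdot))}\mu$.

Since $\varphi$ is bounded, the processes $\tilde v_N$ on $(\mathcal H,\mu)$ are $(\infty,D)$-dominated with $D$ independent of $N$. Fix $I=[-T,T]$ and $b\in(1/\sqrt\pi,2/\gamma)$. By (4.3) and Lemma 4.1,
$$\|e^{\gamma|v_N|}\|_{L^2(I\times\Theta)},\quad G_2(v_N),\quad G_3(v_N),\quad G_4(v_N)\qquad\text{are tight.}\tag{5.1}$$

### Step 2. Convergence

Let $M>N$ and $w=v_M-v_N$. Then $(i\partial_t+\Delta)w=P_Mg+h$, where
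$$g=-a_M\big(F(v_M)-F(v_N)\big),$$
$$h=-(a_M-a_N)P_MF(v_N)-a_N(P_M-P_N)F(v_N).$$
Put $W=C_0(e^{\gamma|v_M|}+e^{\gamma|v_N|})$. Then $|g|\le W|w|$. By (1.1), $|a_M-a_N|\lesssim\|W(t)\|\,\|w(t)\|$. Hence
$$\|h(t)\|\le C\|W(t)\|^2\|w(t)\|+\|(1-P_N)F(v_N(t))\| .$$

Fix $\theta$ with $\max(1,\gamma^2/(2\pi))<\theta<2$. The function $F(v_N)$ lies in $H_0^1$, and $|\nabla F(v_N)|\lesssim e^{\gamma|v_N|}|\nabla v_N|$. By Hölder's inequality, (2.2), (4.1) and (4.2),
$$\mathbb E\|\nabla F(v_N(t))\|^2\lesssim\sum_{n\le N}\int_0^1r^{-\theta}\min(n,1/r)\,r\,dr\lesssim\sum_{n\le N}n^{\theta-1}\lesssim N^\theta .$$
Thus $\mathbb E\|(1-P_N)F(v_N(t))\|\lesssim N^{\theta/2-1}$. Also $\mathbb E\|w(0)\|\lesssim N^{-1/2}$. By Lemma 3.2 and (5.1),
$$N^{1-\theta/2}\sup_I\|v_M-v_N\|\quad\text{is tight, uniformly in }M>N.\tag{5.2}$$

So $v_N$ converges in probability in $C(I;\mathcal H)$, for every $T$. Call the limit $U_K\in C(\mathbb R;\mathcal H)$. By lower semicontinuity, the quantities in (5.1) are almost surely finite for $U_K$. Moreover, (5.2) holds with $U_K$ in place of $v_M$.

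### Step 3. The limit equation and its invariant measure

Consider a set of the form $\{v:|v|\le b\log(1/r)+C\}$. On it, the maps $v\mapsto V(v)$ and $v\mapsto F(v)$ are uniformly continuous from $\mathcal H$ to $L^1(\Theta)$. Indeed, the region $r<\epsilon$ contributes $O(\epsilon^{2-\gamma b})$, and on $r\ge\epsilon$ the values of $v$ are bounded.

By tightness of $G_2$, it follows that
$$V(v_N)\to V(U_K),\quad F(v_N)\to F(U_K)\qquad\text{in }C(I;L^1),\text{ in probability.}\tag{5.3}$$
In particular, $t\mapsto\mathcal V(U_K(t))$ is continuous. Passing to the limit in each Fourier coefficient gives
$$i\partial_tU_K+\Delta U_K+\varphi_K'(\mathcal V(U_K))F(U_K)=0,\qquad U_K(0)=u_0,\qquad\|U_K(t)\|=\|u_0\| .\tag{5.4}$$
The Duhamel formula holds in $\mathcal H$ because $F(U_K)\in L^2(I\times\Theta)$.

By (5.3) at $t=0$ and bounded convergence, $\nu_{K,N}$ converges in total variation to $\nu_K:=e^{\varphi_K(\mathcal V)}\mu$. Also $\tilde v_N(t)\to U_K(t)$ in probability. Testing against bounded continuous functions shows that
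$$u_0\mapsto U_K(t)\ \text{ preserves }\nu_K\text{ for every }t.\tag{5.5}$$

### Step 4. Removing the modification

Discard a null set so that the almost sure statements above hold for all integers $K,T$ and all rational $b,\sigma$ in the allowed ranges. For a compact interval $I\ni0$, we claim that the following are equivalent.

- **(A)** $\sup_I|\mathcal V(U_K)|<K$.
- **(B)** There is an admissible solution $u$ on $I$ with $\sup_I|\mathcal V(u)|<K$.

We also claim that $u=U_K$ on $I$ when they hold.

If (A) holds, then (5.4) is (NLS), and $U_K$ is admissible by Step 2. Conversely, assume (B). By uniqueness, $U_K=u$ up to the first time, in either direction, at which the continuous function $|\mathcal V(U_K)|$ reaches $K$. By (B), there is no such time in $I$. This proves the claims.

Taking $K>|\mathcal V(u_0)|$ gives local existence. If $|\mathcal V(u)|\le K-1$ on $[0,T)$, then $u=U_K$ there, and $U_K$ continues $u$ beyond $T$. The same holds for negative times. So the maximal interval is open and (ii) holds.

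On each compact subinterval, $u$ equals some $U_K$. Finiteness of $G_2$ gives (1.2) for $b>1/\sqrt\pi$. Finiteness of $G_3$ and interpolation with $C(I;\mathcal H)$ give $u\in C(I;H^\sigma)$ for all $\sigma<1/2$.

Let $\mathcal D_{t,K}\subset\mathcal D_t$ be the Borel set on which $\sup_s\int|V(u(s))|<K$, with $s$ between $0$ and $t$. These sets increase to $\mathcal D_t$. Let $A\subset\mathcal D_{t,K}$ be Borel. Then $\Phi_tA=(\Phi_{-t})^{-1}A$ is a Borel subset of $\mathcal D_{-t,K}$, and $\nu=\nu_K$ on both sets. By (5.5),
$$\nu(\Phi_tA)=\nu_K\{u_0:U_K(t)\in\Phi_tA\}\ge\nu_K(A)=\nu(A).$$
Applying this with $-t$ gives equality. Letting $K\to\infty$ proves (iii).

Finally, by (5.3), the subset of $\mathcal D_{t,K}$ on which $\sup_s|\mathcal V(v_N(s))|\ge K$ has measure tending to zero as $N\to\infty$. On the rest of $\mathcal D_{t,K}$ we have $v_N=u^N$ and $U_K=u$. So (iv) follows from (5.2). ∎

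## 6. Proof of Theorem 2

By (5.4) and (5.5), $U_K(t)$ preserves $\rho_K=\mathbf 1_{\|v\|\le R}\,\nu_K$. Since $\varphi_K(y)\le\max(y,0)$, we have
$$d\rho_K/d\mu\le1+d\rho/d\mu .$$
Hence the processes $U_K$ on $(\mathcal H,\rho_K)$ are $(q,D)$-dominated with $D$ independent of $K$. By (4.3), their forcing terms are tight in $L^2(I\times\Theta)$, where $I=[-T,T]$.

Choose $b$ with $\sqrt{q'/\pi}<b<2/\gamma$. By Lemma 4.1, $G_2(U_K)$ is tight uniformly in $K$. Since $\sup_I|\mathcal V(U_K)|\lesssim e^{\gamma G_2(U_K)}$, we obtain
$$\rho_K\Big(\sup_I|\mathcal V(U_K)|\ge K\Big)\longrightarrow0 .$$
We have $\rho=\rho_K$ on $\{|\mathcal V|\le K\}$, and $\rho(|\mathcal V|>K)\to0$. Since (A) implies (B), $\rho$-almost every datum has an admissible solution on $I$. As $T$ is arbitrary, $\Sigma$ has full measure. Invariance follows from Theorem 1(iii) and conservation of mass.

In case (a), take $q=\infty$.

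In case (b), $\gamma$ may be taken arbitrarily small, so any $q>1$ suffices. The required integrability is essentially in [5], and we include a short proof. The set $A=\{y:\|y\|_{L^4}\le\eta\}$ has positive $\mu$-measure. Suppose that $v=y+h$, with $y\in A$, $h\in H_0^1$, $\|\nabla h\|\le s$ and $\|v\|\le R$. Weinstein's inequality [17] states that
$$\|h\|_{L^4}^4\le2\|Q_*\|_{L^2}^{-2}\|h\|^2\|\nabla h\|^2 .$$
It gives
$$\mathcal V(v)\le C_\eta+(1+\eta)\,a(R+2\eta)^2\|Q_*\|_{L^2}^{-2}\,s^2 .$$
For small $\eta$, the coefficient of $s^2$ is less than $1-\eta$. Borell's inequality then gives $d\rho/d\mu\in L^q(\mu)$ for some $q>1$. ∎

## 7. Peaks at the origin and sharpness

**Proposition 7.1.** *Let $u$ be an $(\infty,D)$-dominated process on an interval $I$ of positive length. Suppose that, almost surely, $i\partial_tu+\Delta u+f=0$ weakly, with $f\in L^\infty(I;L^p)$ for some $p>1$. Then, almost surely,*
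$$\sup_{t\in I}\int_\Theta e^{\beta|u(t)|}\,dx=\infty\qquad\text{for every }\beta>2\sqrt\pi .$$

By Fatou's lemma and continuity in $\mathcal H$, this supremum equals the essential supremum.

Nothing is assumed about the joint law of $u$ at different times. We will build a peak one range of frequencies at a time, on intervals so short that the forcing is negligible. For this we need a linear estimate that survives a union bound over all possible starting times.

Write $S_N(v)=(P_Nv)(0)$ for the value at the origin.

**Lemma 7.2.** *Let $0<b<1/\sqrt\pi$ and $A>0$. There are an integer $L\ge2$ and a constant $C$ such that, whenever $M=L^m$ and $N=L^{m+k}$ with $1\le k\le m$,*
$$\mu\Big(\max_{\tau\in N^{-2}\mathbb Z\cap[0,M^{-2})}\operatorname{Re}\big[S_N(e^{i\tau\Delta}v)-S_M(v)\big]\le b\log\frac NM\Big)\le C\Big(\frac NM\Big)^{-A}.$$

*Proof.* Call this centered Gaussian process $X(\tau)$.

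*Covariance.* The modes $n\le M$ contribute variance $\lesssim\sum_{n\le M}n^{-1}(\lambda_n\tau)^2\lesssim1$, and they are independent of the other modes. With $h=|\tau-\tau'|$, (2.1) therefore gives
$$\mathbb EX(\tau)X(\tau')=\frac1{4\pi}\sum_{M<n\le N}\frac{\cos(\lambda_nh)}n+O(1).$$
The sum differs from $\int_M^N\cos(\pi^2y^2h)\,dy/y$ by $O(1+Nh)$. This is $O(1)$ because $N\le M^2$. Splitting the integral at $h^{-1/2}$ gives
$$\mathbb EX(\tau)X(\tau')=\frac1{4\pi}\log\frac{\min(N,h^{-1/2})}M+O(1).\tag{7.1}$$

*Comparison with a tree.* Put $B=L^2$ and $\kappa=\frac1{4\pi}\log L$. For $a\in\{0,\dots,B-2\}^k$, let
$$\tau_a=M^{-2}\sum_{i=1}^ka_iB^{-i},\qquad X_a=X(\tau_a).$$
These times belong to the grid in the statement. If $a\ne a'$ have exactly $l$ initial digits in common, then $|\tau_a-\tau_{a'}|\ge M^{-2}B^{-l-2}$. By (7.1), there is $C_1=C_1(L)$ such that
$$\mathbb EX_aX_{a'}\le l\kappa+C_1,\qquad|\mathbb EX_a^2-k\kappa|\le C_1 .$$

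Introduce independent centered Gaussians, also independent of $X$:

- $\zeta$, of variance $C_1$;
- $\zeta_a$, of variance $k\kappa+C_1-\mathbb EX_a^2\in[0,2C_1]$;
- $\xi_{a_1\dots a_i}$, of variance $\kappa$.

Slepian's inequality applies to
$$X_a'=X_a+\zeta_a,\qquad Y_a=\zeta+\sum_{i=1}^k\xi_{a_1\dots a_i}.$$
Following the largest child at each level of the tree gives $\max Y\ge\zeta+\Xi_1+\dots+\Xi_k$. Here the $\Xi_i$ are independent, and each is the maximum of $B-1$ independent $N(0,\kappa)$ variables.

Fix $b<b_1<b_2<b_3<1/\sqrt\pi$. Then
$$\begin{aligned}\mathbb P(\max X_a\le bk\log L)\le{}&\mathbb P\big(\max\zeta_a>(b_1-b)k\log L\big)+\mathbb P\big(\zeta<-(b_2-b_1)k\log L\big)\\&+\mathbb P\big(\Xi_1+\dots+\Xi_k\le b_2k\log L\big).\end{aligned}$$
For any fixed $L$, the first two terms are at most $2B^ke^{-c_Lk^2}\le CL^{-Ak}$ in total.

*The last term.* An $N(0,\kappa)$ variable exceeds $b_3\log L$ with probability $L^{-2\pi b_3^2+o(1)}$ as $L\to\infty$. Since $2\pi b_3^2<2$, there is $c>0$ such that $\mathbb P(\Xi_1\le b_3\log L)\le e^{-L^c}$ for large $L$.

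Let $s=(A+1)/(b_3-b_2)$. Cauchy–Schwarz and the bound $\mathbb Ee^{-2s\Xi_1}\le e^{2s^2\kappa}$ give
$$\mathbb Ee^{-s\Xi_1}\le L^{-sb_3}+e^{s^2\kappa}e^{-L^c/2}\le2L^{-sb_3},$$
once $L$ is large. Fix such an $L$. By Markov's inequality, the last term is at most $(2L^{-A-1})^k\le L^{-Ak}$. ∎

*Proof of Proposition 7.1.* By translating time and splitting $\Omega$ into countably many events, we may assume that $I=[0,T]$, that $p\in(1,2]$ is fixed, and that $\|f\|_{L^\infty L^p}$ is bounded by a constant. Fix $\beta>2\sqrt\pi$ and $b\in(2/\beta,1/\sqrt\pi)$.

By (2.2), the kernel $\sum_{n\le N}e^{-i\lambda_ns}e_n(0)e_n$ has $L^2$ norm $O(N)$ and $L^\infty$ norm $O(N^2)$. Its $L^{p'}$ norm is therefore $O(N^{2/p})$. Duhamel's formula gives
$$|S_N(u(t+\tau))-S_N(e^{i\tau\Delta}u(t))|\lesssim\tau N^{2/p}.\tag{7.2}$$

Take $L$ from Lemma 7.2 with $A=6/(p-1)$. Choose an integer $m_0\ge2/(p-1)$, and set
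$$m_{i+1}=\lfloor pm_i\rfloor,\qquad N_i=L^{m_i},\qquad\mathcal T_i=I\cap N_i^{-2}\mathbb Z .$$
Then $N_i^{(p+1)/2}\le N_{i+1}\le N_i^p$. The grids $\mathcal T_i$ are nested, and $\mathcal T_i$ has $O(N_i^2)$ points.

At each $t\in\mathcal T_i$, apply Lemma 7.2 to $u(t)$ with $(M,N)=(N_i,N_{i+1})$. By domination, the exceptional event has measure $O(N_i^{-3})$. The Borel–Cantelli lemma shows that, almost surely, none of these events occurs for large $i$.

Start from $t_{i_0}=0$, with $i_0$ so large that this holds for $i\ge i_0$ and that $\sum_{i\ge i_0}N_i^{-2}<T$. For $\tau<N_i^{-2}$ and $N=N_{i+1}$, the error in (7.2) is $O(1)$. So we can choose inductively $t_{i+1}\in\mathcal T_{i+1}\cap[t_i,t_i+N_i^{-2})$ such that
$$\operatorname{Re}S_{N_{i+1}}(u(t_{i+1}))\ge\operatorname{Re}S_{N_i}(u(t_i))+b\log\frac{N_{i+1}}{N_i}-C .$$
Since $\log N_i$ grows geometrically, summation gives
$$\operatorname{Re}S_{N_i}(u(t_i))\ge(b-o(1))\log N_i .\tag{7.3}$$

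Let $\bar S_N(v)$ be the average of $v$ over the annulus $1/N<|x|<2/N$. For $r\in[1/N,2/N]$, (2.2) gives
$$\sum_{n\le N}\frac{|e_n(0)-e_n(r)|^2}{\lambda_n}+\sum_{n>N}\frac{e_n(r)^2}{\lambda_n}\lesssim r^2N^2+\frac1{Nr}\lesssim1 .$$
So $S_N-\bar S_N$ has bounded variance under $\mu$. By (4.1) and Borel–Cantelli, almost surely,
$$\max_{t\in\mathcal T_i}|(S_{N_i}-\bar S_{N_i})(u(t))|\le(\log N_i)^{3/4}\quad\text{for large }i.$$
Thus (7.3) also holds for $\bar S_{N_i}$. Jensen's inequality on the annulus gives
$$\int_\Theta e^{\beta|u(t_i)|}dx\ge N_i^{-2+\beta b-o(1)}\longrightarrow\infty .$$
Taking a sequence $\beta\downarrow2\sqrt\pi$ completes the proof. ∎

*End of the proof of Theorem 1(i).* By (5.5), the process $U_K$ on $(\mathcal H,\mu)$ is $(\infty,D)$-dominated for some $D$. Its forcing lies in $L^\infty L^p$ for some $p>1$, by the upper bound (1.2). Apply Proposition 7.1 for every $K$ and every interval with rational endpoints.

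If (1.2) held with $0<b<1/\sqrt\pi$, then $\int e^{\beta|u(t)|}$ would be bounded on $I$ for $2\sqrt\pi<\beta<2/b$. This contradicts the proposition. ∎

*Proof of Theorem 3.* Suppose such a map exists, and put $I=[0,T]$. Under either version of property 2, $\sup_I\int|V(u)|$ is finite. Shrink $A$, keeping its measure positive, so that this quantity is at most some $K$.

Then $\mathbb P=\nu|_A$ is a nonzero finite measure. By property 3,
$$\mathbb P(u(t)\in E)\le\nu(E\cap\{|\mathcal V|\le K\})\le e^K\mu(E).$$
So $u$ is $(\infty,e^K)$-dominated.

Assume first that property 2 holds. Then $F(u)\in L^\infty L^p$, and $\int e^{p\gamma|u(t)|}$ is bounded with $p\gamma>2\sqrt\pi$. This contradicts Proposition 7.1.

Assume instead that the solutions are admissible and $\Lambda(s)\asymp e^{\gamma s}$. It suffices to show that property 2 holds almost surely. Since $F(u)\in L^2(I\times\Theta)$, Lemma 4.1 gives $G_1(u)<\infty$ almost surely.

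Let $Q\in\mathcal Q_j$ be a box with initial time $t_0$. Take a smooth radial function $\psi$ supported in its annulus, with $\|\psi\|=1$ and $\|\Delta\psi\|\lesssim4^j$. For a small constant $c>0$,
$$\|e^{i(t-t_0)\Delta}\psi-\psi\|\le\tfrac12\qquad\text{when }0\le t-t_0\le c4^{-j}.$$
Testing $[\Lambda(|u|)]_{\delta,I}$ with this wave gives
$$4^{-j}\operatorname*{ess\,inf}_Qe^{\gamma|u|}\lesssim4^{-j\delta}.$$
The oscillation of $u$ on $Q$ is $O(j^{3/4})$. Hence $e^{\gamma|u|}\lesssim|x|^{-2+\delta}$ on $I\times\Theta$, with a constant depending on $u$. This implies property 2 and completes the proof. ∎
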